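\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\fix}{\mathrm{fix}\,}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Large $N_c$ physics of $k$-strings from branched worldsheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tension $\sigma_k$ of a $k$-string is usually expected to approach
$k\sigma$ with a correction that is either $O(1/N_c)$, as in Casimir
scaling, or $O(1/N_c^2)$, as in the sine law. I show that the effective
theory of the confining string gives a fractional power instead:
$k\sigma-\sigma_k$ is of order $\sigma k\,(k/N_c)^\gamma$ for
$2\le k\ll N_c$, with $\gamma=8/7$ in $D=3+1$ and $\gamma=16/15$ in
$D=2+1$. The binding comes from branch points at which two worldsheets
reconnect, and the transverse fluctuations of the strings give these an
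anomalous dimension. The reduction of the gauge theory to a gas of branch
points uses the standard assumptions of effective string theory, and the
assumption that the reconnection amplitude does not vanish. The gas itself
is treated rigorously. I prove that its free energy exists and follows the
stated power, with no logarithms and with bounds uniform in $k$. The usual
$1/N_c$ expansion is recovered for loops of fixed size, and the exponent
can be tested with a doubly wound Wilson loop at $N_c=\infty$.
\end{abstract}

\section{Introduction}
\label{sec_intro}

Lattice calculations indicate that SU($N_c$) gauge theories have a smooth,
confining limit at fixed 't~Hooft coupling \cite{thooft}, and that $k$
fundamental strings bind into a $k$-string \cite{teper,lt}. In reviewing
this evidence Teper \cite{teper} compared the tensions with two
conjectures, Casimir scaling \cite{cs} and the sine law \cite{sine}:
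\be
\frac{\sigma_k}{\sigma}=\frac{k(N_c-k)}{N_c-1}\,,
\qquad\qquad
\frac{\sigma_k}{\sigma}=\frac{\sin(\pi k/N_c)}{\sin(\pi/N_c)}\,.
\label{eqn_conj}
\ee
He observed that the first has an $O(1/N_c)$ correction, so that
$k$-strings might evade the usual expansion in $1/N_c^2$.

The debate since then has been between these two powers. Armoni and
Shifman \cite{as} argued for $1/N_c^2$. Korthals Altes and Meyer
\cite{kam}, and Greensite, Lucini and Patella \cite{glp}, showed that a
$1/N_c$ term is compatible with colour counting, and ref.~\cite{glp}
exhibits one at strong lattice coupling. Simulations in $D=2+1$ prefer
$1/N_c$ to $1/N_c^2$ \cite{bt,at3}, and the comparison has also been made
in $D=3+1$ \cite{at4}.

What is the power when the strings are free to fluctuate, as they are in
the continuum? I shall answer this within the effective theory of long
strings \cite{est}. With $d=D-2$ the result is
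\be
\frac{\sigma_k}{\sigma}\simeq k-C_k\Bigl(\frac{|\kappa|}{N_c}\Bigr)^{\gamma},
\qquad
\gamma=\frac{16}{16-d}\,,
\qquad
c_-k^{1+\gamma}\le C_k\le c_+k^{1+\gamma}.
\label{eqn_main}
\ee
Here $\kappa$ is a single constant of the $N_c=\infty$ theory, the
amplitude for two strings to reconnect, and $c_\pm$ are positive and
depend only on $d$. For $d=1,2$ the exponent lies strictly between 1 and
2, so neither formula in eqn(\ref{eqn_conj}) has the right large $N_c$
behaviour.

Several ingredients are known. That $1/N_c$ counts branch points of the
worldsheet is the basis of the Gross--Taylor string in $D=1+1$ \cite{gt}.
That reconnection is a twist field of a symmetric product theory is
familiar from matrix string theory \cite{dvv}, where the operator is
irrelevant. The dimensions of twist fields are classical \cite{orb}, and
so is the scaling argument for a relevant perturbation. Effective string
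theory has also been applied to string interactions at baryon junctions
\cite{kz}. What is new, as far as I know, is eqn(\ref{eqn_main}) and the
proof that the gas of branch points obeys it.

Section~\ref{sec_kstrings} derives the gas from the gauge theory. This is
an effective field theory argument, not a mathematical proof.
Sections~\ref{sec_det}--\ref{sec_limit} contain the theorem about the gas
and its proof. Section~\ref{sec_corr} estimates the terms that were left
out and discusses how the result can be tested.

\section{k-Strings}
\label{sec_kstrings}

Let $U$ be the holonomy around a large square $\Lambda$ of area
$|\Lambda|$. I make three standard assumptions.
\begin{enumerate}
\item[(i)] The 't~Hooft limit is confining and has a mass gap, and a
worldsheet of Euler number $\chi$ carries a factor $N_c^\chi$.
\item[(ii)] The only massless modes of a long string are its $d$
transverse displacements, which are free fields at long distances.
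\item[(iii)] On scales much larger than $1/\surd\sigma$, interactions
between strings are described by local operators on their worldsheets.
\end{enumerate}

At $N_c=\infty$ a loop with $k$ units of flux is spanned by $k$
independent sheets. Joining two sheets by a tube, which is glueball
exchange, lowers $\chi$ by 2. A branch point around which $m$ sheets are
permuted cyclically lowers $\chi$ by $m-1$. So the only interaction of
order $1/N_c$ is a simple branch point, around which two sheets are
exchanged. I write its weight per unit area, with a cutoff at the string
scale, as $-\kappa\sigma/N_c$. No symmetry forbids this term, and I assume
that $\kappa\ne0$. The other possibility is considered in
Section~\ref{sec_corr}.

A configuration $c$ consists of $n$ distinct points $z_i\in\Lambda$ and a
monodromy $h$. The latter is a homomorphism from the fundamental group of
$\Lambda\setminus\{z_i\}$ to the permutation group $S_k$ which takes a
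small circuit around each $z_i$ to a transposition. There are $K^n$ such
homomorphisms, where $K=k(k-1)/2$. Each defines a $k$-sheeted covering
$\Sigma$ of $\Lambda$ with $\chi=k-n$. I abbreviate
\be
\int dc\;\equiv\;\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}\prod_i d^2z_i\sum_h .
\ee

The displacements are free fields on $\Sigma$ that vanish on its boundary.
Integrate them out with a proper time cutoff $\tau=1/\sigma$, and divide
by the same integral for $k$ separate sheets. This gives $e^{-S_\tau(c)}$
with
\be
S_\tau(c)=\frac d2\int_\tau^\infty\frac{dt}{t}\,\ell_c(t),
\qquad
\ell_c(t)=k\,\mathrm{Tr}_\Lambda\,e^{t\nabla^2/2}
-\mathrm{Tr}_\Sigma\,e^{t\nabla^2/2}.
\label{eqn_S}
\ee
Another cutoff would redefine $\kappa$ and the subleading couplings.

For a representation $\mathcal R$ with $k$ boxes the Frobenius formula
reads
\[
\mathrm{Tr}_{\mathcal R}U=\frac1{k!}\sum_{\pi\in S_k}\chi_{\mathcal R}(\pi)
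\prod_{\text{cycles of }\pi}\Tr U^{\text{length}} .
\]
The product of traces selects the coverings whose monodromy around the
boundary, $\partial h$, equals $\pi$. Hence, up to perimeter terms and the
corrections discussed in Section~\ref{sec_corr},
\be
\langle \mathrm{Tr}_{\mathcal R}U\rangle
=\frac{\langle\Tr U\rangle^k}{k!}
\int dc\,\Bigl(-\frac{\kappa\sigma}{N_c}\Bigr)^{n}
\chi_{\mathcal R}(\partial h)\,e^{-S_\tau(c)} .
\label{eqn_wilson}
\ee
Charge conjugation makes these expectation values real, so $\kappa$ is
real. The permutation $\partial h$ is a product of $n$ transpositions.
Therefore all terms are positive for the antisymmetric representation if
$\kappa>0$, and for the symmetric one if $\kappa<0$. Since
$|\chi_{\mathcal R}(\pi)|\le\chi_{\mathcal R}(1)$, no other representation
has a smaller tension. Thus
\be
\frac{\sigma_k}{\sigma}=k-B_k\Bigl(\frac{|\kappa|}{N_c}\Bigr),
\qquad
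B_k(u)=\lim_{|\Lambda|\to\infty}\frac{\tau}{|\Lambda|}
\log\int dc\,\Bigl(\frac u\tau\Bigr)^{n}e^{-S_\tau(c)} .
\label{eqn_B}
\ee

As a check, put $d=0$. Then $B_k(u)=Ku$, and $\kappa=2$ reproduces the
term $-k(k-1)/N_c$ of Casimir scaling, which is exact in $D=1+1$. At
strong lattice coupling the string is pinned by the lattice and again has
no massless modes. This accounts for the $1/N_c$ term found there
\cite{glp}.

For $d>0$ one can guess the answer. A branch point has dimension $d/8$. If
it is screened at a distance $\xi$, its weight is reduced by
$(\xi\surd\sigma)^{-d/8}$. If $\xi$ is also the spacing of branch points
on one sheet, then
$\xi^{-2}\sim\sigma(k/N_c)(\xi\surd\sigma)^{-d/8}$, or
\be
\xi\surd\sigma\sim(N_c/k)^{\gamma/2}.
\label{eqn_xi}
\ee
This suggests eqn(\ref{eqn_main}), but does not establish it. The branch
points attract one another, the expansion in $u$ is infrared divergent,
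and non-compact massless fields often produce logarithms. We need a
calculation that is non-perturbative in $u$.

\section{Calculating Determinants}
\label{sec_det}

The aim of this and the next two sections is to prove the following. Put
$\delta=d/16$, so that $\gamma=1/(1-\delta)$.

\medskip\noindent
\textbf{Theorem.} \emph{Let $0<d<8$. The limit $B_k(u)$ in
eqn(\ref{eqn_B}), taken over squares, exists for all $k\ge2$ and $u>0$ and
is independent of $\tau$. Moreover:}
\begin{enumerate}
\item[(a)] \emph{There are positive constants $\eta,c_-,c_+$, depending
only on $d$, such that}
\[
c_-\,k\,(ku)^\gamma\le B_k(u)\le c_+\,k\,(ku)^\gamma
\qquad\text{whenever } ku\le\eta .
\]
\item[(b)] \emph{The limit $C_k=\lim_{u\to0}B_k(u)/u^\gamma$ exists.}
\item[(c)] \emph{$C_2\ge\gamma^{-1}(\pi e^{\gamma_E}/4)^{\gamma-1}$, where
$\gamma_E$ is Euler's constant. In particular $C_2>0.95$ for $d=1$ and
$C_2>0.91$ for $d=2$.}
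\end{enumerate}

\paragraph{Brownian loops.}
I use the known representation of determinants on coverings by Brownian
loops \cite{loops}. Let $\E_{x,t}$ average over planar Brownian loops
$\omega$ of duration $t$ based at $x$. A loop on $\Sigma$ is a loop in
$\Lambda$ together with a sheet that $h(\omega)$ leaves fixed. The
Feynman--Kac formula therefore gives
\be
\ell_c(t)=\frac1{2\pi t}\int_\Lambda d^2x\;
\E_{x,t}\bigl[\mathbf 1_{\omega\subset\Lambda}\,(k-\fix h(\omega))\bigr],
\label{eqn_loop}
\ee
where $\fix$ counts fixed points. The integrand is non-negative, and
$\ell_c(t)\le k|\Lambda|/2\pi t$.

Two facts about Brownian loops are needed. First, the radius
$R=\max|\omega-x|$ satisfies $\E R^4=Mt^2$ with a finite constant $M$.
Looking at the midpoint of the loop shows that $M\ge\frac12$. Second, the
set of points with winding number $m\ne0$ has expected area $t/(2\pi m^2)$
\cite{winding}. So the area $A_{\rm odd}$ of the set with odd winding
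number satisfies
\be
\E A_{\rm odd}=\frac{\pi t}{8}.
\label{eqn_odd}
\ee

For a point $z$ in a square $Q$ define
\[
\ell_{z,Q}(t)=\frac{2}{2\pi t}\int d^2x\;
\E_{x,t}\bigl[\mathbf 1_{\omega\subset Q}\,
\mathbf 1_{\omega\text{ winds oddly around }z}\bigr].
\]
Without the restriction to $Q$ this equals $1/8$, by eqn(\ref{eqn_odd}).
Let $r$ be the distance from $z$ to $\partial Q$. A loop that winds around
$z$ has $|x-z|\le R$, and if it also leaves $Q$ it has $R\ge r/2$. Hence
\be
0\le\frac18-\ell_{z,Q}(t)
\le\min\Bigl\{\frac18,\;\frac1t\,\E\bigl[R^2\mathbf 1_{R\ge r/2}\bigr]\Bigr\}
\le\min\Bigl\{\frac18,\;\frac{4Mt}{r^2}\Bigr\}.
\label{eqn_one}
\ee

The same argument controls a general configuration at small $t$. Let $r$
now be the least distance from any $z_i$ to another branch point or to
$\partial\Lambda$. For a loop with $R<r/2$, the integrand of
eqn(\ref{eqn_loop}) is twice the number of $z_i$ around which the loop
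winds oddly. For other loops the two quantities differ by at most $k+2n$,
and both vanish unless $x$ is within $R$ of some $z_i$. So
\be
|\ell_c(t)-n/8|\le 2n(k+2n)\,Mt/r^2 .
\label{eqn_small}
\ee

\paragraph{Labels.}
Let $D_1,D_2,\dots$ be finitely many disjoint convex subsets of $\Lambda$
with no $z_i$ on their boundaries. Shrink them slightly and join them, and
the remaining branch points, to a base point by disjoint arcs. This
exhibits the fundamental group of $\Lambda\setminus\{z_i\}$ as a free
product. We can therefore choose one free generator for each $z_i$ so that
those belonging to the points of $D_j$ generate the fundamental group of
$D_j\setminus\{z_i\}$. The construction can be repeated inside each $D_j$.

Call the pair of sheets exchanged by the $i$th generator the \emph{label}
$e_i$. Summing over $h$ is the same as summing independently over the $K$
values of each label. The covering over $D_j$ is determined by the labels
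of the points in $D_j$. Two labels \emph{overlap} if they have a sheet in
common. Each label overlaps $2k-3$ labels, including itself.

\paragraph{Renormalised weights.}
For $0<\tau\le1$ and $b\ge0$ define
\be
W_{\tau,b}(c)=\exp\Bigl\{-\frac d2\int_0^\infty\frac{dt}{t}\,w(t)
\Bigl[\ell_c(t)-\frac n8\mathbf 1_{t<1}\Bigr]\Bigr\},
\qquad
w(t)=\begin{cases}b,&t<\tau,\\ 1,&t\ge\tau,\end{cases}
\label{eqn_W}
\ee
and $Z^{\tau,b}_\Lambda=\int dc\,g^nW_{\tau,b}(c)$. The integral over $t$
converges by eqn(\ref{eqn_small}).

For $b=0$ we have $W_{\tau,0}=\tau^{-n\delta}e^{-S_\tau}$. So
$Z^{\tau,0}_\Lambda$ is the partition function in eqn(\ref{eqn_B}), with
\be
u=g\,\tau^{1-\delta}.
\label{eqn_ug}
\ee
For $b=1$ the weight does not depend on $\tau$, and I denote it and its
partition function by $W$ and $Z_\Lambda$. Values $b>1$ will be used to
remove the cutoff.

Cut $\Lambda$ into equal squares $\Lambda_j$. Discarding the loops that
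meet the cuts can only decrease $\ell_c$, and the sum over labels
factorises. Hence
\be
W_{\tau,b}(c)\le\prod_jW_{\tau,b}(c_j),
\qquad\qquad
Z^{\tau,b}_\Lambda\le\prod_jZ^{\tau,b}_{\Lambda_j},
\label{eqn_sub}
\ee
where $c_j$ is the part of $c$ in $\Lambda_j$.

\paragraph{Infinite area.}
I now label squares by their side. The partition function $Z^{\tau,0}_L$
is continuous in $L$. To see this, rescale to the unit square and apply
dominated convergence, using $e^{-S_\tau}\le1$. Given $L_0$, cut a large
square of side $L$ into $m^2$ squares with $m=\lfloor L/L_0\rfloor$. Since
$L/m\to L_0$, eqn(\ref{eqn_sub}) gives
$\limsup L^{-2}\log Z_L^{\tau,0}\le L_0^{-2}\log Z_{L_0}^{\tau,0}$. So
\be
p(\tau)\equiv\lim_{L\to\infty}L^{-2}\log Z^{\tau,0}_L
=\inf_L\,L^{-2}\log Z^{\tau,0}_L
\label{eqn_p}
\ee
exists. By dimensional analysis $\tau p(\tau)$ depends only on $u$, and
this is $B_k(u)$.

We are free to choose $g$, which fixes the unit of length. Take
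$g=\eta/k$, with $\eta$ to be specified below. Then eqn(\ref{eqn_ug})
gives
\be
B_k(u)=\tau\,p(\tau),\qquad \tau=(ku/\eta)^\gamma .
\label{eqn_scale}
\ee
Part (a) is thus the statement that $p(\tau)/k$ lies between two positive
constants for all $\tau\le1$ and all $k$. Part (b) is the statement that
$p(\tau)$ converges as $\tau\to0$.

\section{Bounds on the Binding}
\label{sec_bounds}

\paragraph{Upper bound.}
The strategy, an Onsager inequality followed by a sum over nearest
neighbour graphs, is borrowed from the Coulomb gas \cite{onsager}. To get
the correct power of $k$, only points that share a sheet may be counted as
neighbours.

Fix $b_*$ with $1<b_*<8/d$, put $\beta=b_*d/8<1$, and let $0\le b\le b_*$.
Take $\Lambda$ to be the unit square. Divide it repeatedly into dyadic
squares, those of level $m$ having side $2^{-m}$. We may ignore
configurations with a point on a dyadic line. Choose labels adapted to
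this nested family, subdividing until the points are separated.

Let $Q_i$ be the largest dyadic square that contains $z_i$ and no other
point whose label overlaps $e_i$. Over $Q_i$ the two sheets in $e_i$ form
a connected component $V_i$ of the covering, branched only at $z_i$. The
sets $V_i\subset\Sigma$ are disjoint. For if $V_i$ met $V_j$, the dyadic
squares would be nested, say $Q_i\subset Q_j$. Then $V_i\subset V_j$, and
$V_j$ would contain two branch points.

A loop in $Q_i$ that winds oddly around $z_i$ has two lifts in $V_i$ that
fail to close. By disjointness no lift is counted twice, so
$\ell_c\ge\sum_i\ell_{z_i,Q_i}$. Insert this in eqn(\ref{eqn_W}), drop the
range $t>1$, and use eqn(\ref{eqn_one}). For $r\le\frac12$,
\[
\int_0^1\frac{dt}t\min\Bigl\{\frac18,\frac{4Mt}{r^2}\Bigr\}
=\frac18\log\frac{32eM}{r^2}.
\]
We obtain
\be
W_{\tau,b}(c)\le\prod_if_{m_i}(z_i),
\qquad
f_m(z)=(32eM)^{\beta/2}\,r_m(z)^{-\beta}.
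\label{eqn_onsager}
\ee
Here $m_i$ is the level of $Q_i$, and $r_m(z)$ is the distance from $z$ to
the boundary of the level $m$ square that contains it. The bound does not
depend on $\tau$ or $b$.

Since $\beta<1$, the integral $I=\int_\Lambda f_0$ is finite. The integral
of $f_m$ over one square of level $m$ is $2^{-m(2-\beta)}I$. Let $m(z,z')$
be the first level at which $z$ and $z'$ lie in different squares. For
given $z'$, the set where $m(z,z')=m$ consists of three squares of level
$m$. Therefore
\begin{align}
\int d^2z\,f_{m(z,z')}(z)
&=3I\sum_{m\ge1}2^{-m(2-\beta)}\le3I,
\label{eqn_leaf}\\
\int d^2z\,d^2z'\,f_{m(z,z')}(z)\,f_{m(z,z')}(z')
&=3I^2\sum_{m\ge1}4^{-m(1-\beta)}\equiv J<\infty .
\label{eqn_root}
\end{align}

If $e_i$ overlaps no other label then $m_i=0$. Otherwise draw an arrow
from $i$ to the point $j$ with overlapping label for which $m(z_i,z_j)$ is
largest, taking the smallest index if there is a tie. Then
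$m_i=m(z_i,z_j)$.

The level $m_i$ cannot decrease along an arrow, so it is constant around
any cycle $i_1\to i_2\to\cdots$. In a cycle of length three or more, the
rule for ties would give $i_{a+1}<i_{a-1}$ for every $a$, which is
impossible. Each component of the graph is therefore either a single
point, or two rooted trees whose roots point at each other.

Now sum over all graphs of this kind, keeping only the constraint that
labels joined by an arrow overlap. The sum is the exponential of the sum
over connected graphs. A single point contributes $gKI\le k\eta I/2$. In a
tree we integrate inwards from the leaves. By eqn(\ref{eqn_leaf}), each
vertex other than the root contributes at most
$y=3I(2k-3)g\le6\eta I$. Choose
\[
\eta=\frac1{6eI}.
\]
By Cayley's formula, the sum over the trees attached to one root is then
at most $\sum_{n\ge1}n^{n-1}y^{n-1}/n!\le e$. By eqn(\ref{eqn_root}), the
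pair of roots contributes at most $g^2K(2k-3)J\le k\eta^2J$, with a
symmetry factor $\frac12$. Altogether
\be
\log Z_1^{\tau,b}\le\log\int dc\,g^n\prod_if_{m_i}(z_i)
\le\tfrac12\bigl(\eta I+e^2\eta^2J\bigr)\,k .
\label{eqn_upper}
\ee
With eqns(\ref{eqn_p}) and (\ref{eqn_scale}), this is the upper bound in
(a).

\paragraph{Lower bound.}
Compare the gas with a Poisson process of density $\rho$ whose monodromy
is chosen uniformly. (Such random coverings are studied in \cite{levy}.)
Denoting its averages by an overline, Jensen's inequality gives
\be
\log Z^{\tau,0}_\Lambda\ge
\rho|\Lambda|\Bigl(1+\log\frac{gK}{\rho}\Bigr)+\overline{\log W_{\tau,0}} .
\label{eqn_jensen}
\ee

Fix a loop $\omega\subset\Lambda$. Let $D_\omega$ be the intersection of
$\Lambda$ with the disc of radius $R$ about $x$, and use labels adapted to
this convex set. A sheet that appears in no label from $D_\omega$ is fixed
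by $h(\omega)$. If $e_i$ overlaps no other label from $D_\omega$, its two
sheets are exchanged precisely when $\omega$ winds oddly around $z_i$.
Each remaining point accounts for at most two sheets. Hence
\[
k-\fix h(\omega)\le
2\,\#\{i:\omega\text{ winds oddly around }z_i\}
+2\,\#\{(i,j):\ i\ne j,\ z_i,z_j\in D_\omega,\ e_i\cap e_j\ne\emptyset\}.
\]
Two independent labels overlap with probability $(2k-3)/K\le4/k$. The
average of the right side is thus at most
$2\rho A_{\rm odd}+8\pi^2\rho^2R^4/k$. Averaging over the loop as well,
\be
\frac{\overline{\ell_c(t)}}{|\Lambda|}\le
\min\Bigl\{\frac\rho8+\frac{4\pi M\rho^2t}{k},\;\frac{k}{2\pi t}\Bigr\}.
\ee

Put $\rho=\nu k$ with $\nu\le1$. Use the first bound for $t<1/\nu$ and the
second for $t>1/\nu$. Then
\[
-\frac{\overline{\log W_{\tau,0}}}{|\Lambda|}\le
\rho\Bigl[\delta\log\frac1\nu+c_1\Bigr],
\qquad c_1=\frac d2\Bigl(4\pi M+\frac1{2\pi}\Bigr).
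\]
Since $gK\ge\eta k/4$, eqn(\ref{eqn_jensen}) becomes
\be
\frac{p(\tau)}{k}\ge
\nu\Bigl[(1-\delta)\log\frac1\nu+1+\log\frac\eta4-c_1\Bigr].
\ee
This is positive for a sufficiently small $\nu$ that depends only on $d$,
which completes the proof of (a).

\section{The Large $N_c$ Limit}
\label{sec_limit}

To prove (b) we must show that the limit $\tau\to0$ commutes with the
limit of infinite area.

Let $L$ be an integer. For a fixed configuration, eqn(\ref{eqn_small})
shows that $W_{\tau,b}\to W$ as $\tau\to0$. Cutting into unit squares,
eqns(\ref{eqn_sub}), (\ref{eqn_onsager}) and (\ref{eqn_upper}) provide an
integrable bound that is independent of $\tau$. So
\be
\lim_{\tau\to0}Z_L^{\tau,b}=Z_L
\qquad\text{for }0\le b\le b_* .
\label{eqn_conv}
\ee
Define $P=\inf_LL^{-2}\log Z_L$, where $L$ runs over the positive
integers. This is finite, because $Z_L\ge1$ and eqn(\ref{eqn_upper})
holds. From eqn(\ref{eqn_p}), and eqn(\ref{eqn_conv}) with $b=0$,
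\[
\limsup_{\tau\to0}p(\tau)\le P .
\]

For the reverse inequality, note that $\log W_{\tau,b}$ is an affine
function of $b$. With $\theta=1/b_*$ we therefore have
$W=W_{\tau,0}^{1-\theta}\,W_{\tau,b_*}^{\theta}$. H\"older's inequality,
followed by eqn(\ref{eqn_sub}), gives
\[
m^2L^2P\le\log Z_{mL}
\le(1-\theta)\log Z^{\tau,0}_{mL}+\theta\,m^2\log Z_L^{\tau,b_*}
\]
for all positive integers $m$ and $L$. Divide by $m^2L^2$ and let
$m\to\infty$. Then let $\tau\to0$, using eqn(\ref{eqn_conv}), and finally
take the infimum over $L$. The result is
\[
P\le(1-\theta)\liminf_{\tau\to0}p(\tau)+\theta P .
\]
Since $\theta<1$, it follows that $p(\tau)\to P$. By
eqn(\ref{eqn_scale}) this proves (b), with $C_k=(k/\eta)^\gamma P$.

For $k=2$ the lower bound can be made explicit. Here $k-\fix h(\omega)$
equals 2 if the region of odd winding contains an odd number of branch
points, and vanishes otherwise. Its Poisson average is
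$1-e^{-2\rho A_{\rm odd}}$. By concavity and eqn(\ref{eqn_odd}), the
average of this over loops is at most $1-e^{-\pi\rho t/4}$. Work in units
where $\tau=1$, so that $g=u$. As $\rho\to0$, eqn(\ref{eqn_jensen}) gives
\begin{align*}
B_2(u)&\ge\rho\Bigl(1+\log\frac u\rho\Bigr)
-\frac d2\int_1^\infty\frac{dt}{2\pi t^2}\bigl(1-e^{-\pi\rho t/4}\bigr)\\
&=\rho\Bigl(1+\log\frac u\rho\Bigr)
-\delta\rho\,\bigl[1-\log(q\rho)+o(1)\bigr],
\qquad q=\frac{\pi e^{\gamma_E}}4 .
\end{align*}
For $\rho=q^{\gamma-1}u^\gamma$ the logarithms cancel, leaving
$\rho\,(1-\delta+o(1))$. This is (c), and the proof of the theorem is
complete.

Inserting the theorem in eqn(\ref{eqn_B}) gives eqn(\ref{eqn_main}).

\section{Corrections to the Leading Power?}
\label{sec_corr}

We return to the gauge theory, and to ordinary power counting. Could an
interaction that we have left out compete with the simple branch point?

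Let $x=k/N_c\ll1$, so that the scale of the bound state is
$\xi\surd\sigma\sim x^{-\gamma/2}$. Consider an operator of dimension
$\Delta$ whose coefficient, summed over the partners of one string, is
$\lambda$ in string units. It changes $\sigma_k/k\sigma$ by an amount of
order $\lambda\,x^{\gamma\Delta/2}$, apart from renormalising the
couplings of operators of lower dimension. There are three classes to
examine.

The first is the set of excited twist fields, which have $\lambda\sim x$.
The relative displacement of the two sheets is antiperiodic around a
branch point, so it has no zero mode and its oscillators have half-integer
level. A worldsheet scalar has equal left and right levels. The lowest
excitation therefore has levels $(\frac12,\frac12)$ and $\Delta=1+d/8$.

The second class contains everything of order $1/N_c^2$ or smaller,
including glueball exchange and branch points of three sheets. A connected
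interaction of $m$ strings has a coefficient of order at most $N_c^{1-m}$,
with about $k^{m-1}$ choices of partners. All these terms have
$\lambda\lesssim x^2$ and $\Delta\ge0$. Corrections that involve only one
string are already included in $\sigma$.

The third class consists of the self-interactions of the displacements,
which begin at $\Delta=4$ \cite{est}. In summary:
\begin{center}
\begin{tabular}{lccc}
\hline
interaction & $\lambda$ & $\Delta$ & effect on $\sigma_k/k\sigma$\\
\hline
simple branch point & $x$ & $d/8$ & $x^{\gamma}$\\
excited branch point & $x$ & $1+d/8$ & $x^{3\gamma/2}$\\
higher orders in $1/N_c$ & $\lesssim x^2$ & $\ge0$ & $\lesssim x^2$\\
self-interactions & $1$ & $4$ & $x^{2\gamma}$\\
\hline
\end{tabular}
\end{center}
For $d=1,2$ we have $3\gamma/2<2$. So the simple branch point dominates,
and at fixed $k$
\be
k-\frac{\sigma_k}{\sigma}=
\begin{cases}
C_k\,(|\kappa|/N_c)^{8/7}\,\bigl[1+O(N_c^{-4/7})\bigr], & D=3+1,\\[4pt]
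C_k\,(|\kappa|/N_c)^{16/15}\,\bigl[1+O(N_c^{-8/15})\bigr], & D=2+1.
\end{cases}
\label{eqn_final}
\ee
The error terms here come from power counting and are not part of the
theorem.

Suppose that $\kappa$ happened to vanish. The excited branch point by
itself would give a binding of order $N_c^{-16/(8-d)}$, which is smaller
than $1/N_c^2$. The total binding would then be $O(1/N_c^2)$. So under
assumptions (i)--(iii) there is no $1/N_c$ term, whatever the value of
$\kappa$. By the same reasoning, the lattice evidence against a leading
$1/N_c^2$ term \cite{bt,at3} is evidence that $\kappa\ne0$.

A fractional power does not conflict with colour counting. For a loop of
fixed size, eqn(\ref{eqn_wilson}) is a series in integer powers of
$1/N_c$. Rescaling $\Lambda$ to the unit square and using
eqn(\ref{eqn_ug}), we see that for large loops the expansion parameter is
\be
g=\frac{|\kappa|}{N_c}\,(\sigma|\Lambda|)^{1-d/16}.
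\ee
By eqn(\ref{eqn_conv}) and rescaling, the limiting series converges for
every $g$. The tension is determined by its growth as $g\to\infty$, where
its logarithm behaves as $g^\gamma$. That the limits of large $N_c$ and
large area need not commute was stressed in \cite{glp}. What the
fluctuations change is the power of the area that accompanies each
$1/N_c$.

This gives a test that needs only the planar theory. At leading order in
$1/N_c$ the doubly wound loop is spanned by two sheets with exactly one
branch point. For a large square we therefore predict
\be
\lim_{N_c\to\infty}N_c\,\frac{\langle\Tr U^2\rangle}{\langle\Tr U\rangle^2}
\simeq-\kappa\,a_1\,(\sigma|\Lambda|)^{1-d/16}.
\label{eqn_double}
\ee
The number $a_1$ is the integral of $W$ over the position of one branch
point in the unit square, for $k=2$. It is positive and, by
eqn(\ref{eqn_onsager}), finite. Perimeter terms grow only as
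$|\Lambda|^{1/2}$. The exponent is $7/8$ in $D=3+1$ and $15/16$ in
$D=2+1$, compared with 1 in $D=1+1$. Measuring eqn(\ref{eqn_double}) would
test the exponent and determine $\kappa$. Part (c) of the theorem would
then give a lower bound on the asymptotic $k=2$ binding with no free
parameter.

The existing tensions are unlikely to decide the matter. Bringoltz and
Teper \cite{bt} fitted $\sigma_2/\sigma=2-a/N_c^p-b/N_c^{2p}$ to their
$D=2+1$ values for $N_c=4,5,6,8$. They found an acceptable fit with $p=1$
and none with $p=2$, as one would expect if the true exponent is $16/15$.
But between $N_c=4$ and $N_c=16$ the factor $N_c^{-1/15}$ changes by only
$9\%$, and $N_c^{-1/7}$ by $18\%$. The corrections in
eqn(\ref{eqn_final}) could easily be larger than this. One also needs
strings longer than $\xi$, which grows with $N_c$. I have not refitted the
data.

\section{Conclusions}
\label{sec_conc}

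The suggestion in \cite{teper} that $k$-strings escape the expansion in
$1/N_c^2$ is borne out by effective string theory, but the leading
correction is not $1/N_c$. Strings bind by reconnecting, with an amplitude
of order $1/N_c$. Their transverse fluctuations make reconnection less
frequent, and the binding falls as $N_c^{-8/7}$ in $D=3+1$ and as
$N_c^{-16/15}$ in $D=2+1$. For small $k/N_c$ the binding per string is of
order $(k/N_c)^\gamma$, where Casimir scaling gives $k/N_c$ and the sine
law gives $(k/N_c)^2$.

For the gas of branch points these statements are proved. For the gauge
theory they rest on assumptions (i)--(iii) and on $\kappa\ne0$. I have not
calculated $\kappa$, and I have bounded the constants $C_k$ without
evaluating them. The analysis does not cover $k/N_c$ of order one, nor
strings with further massless modes, such as supersymmetric ones. The most
direct check would be a lattice calculation of the doubly wound loop in
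eqn(\ref{eqn_double}).

\end{document}
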